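\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{\mathbb{C}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{tA}{Theorem A}
\newtheorem*{tB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A CHARACTERIZATION OF MACDONALD'S SCALAR PRODUCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all multiplicative scalar products on symmetric functions that have an orthogonal basis triangular in the dominance order. They are Macdonald's two-parameter family and its limits at roots of unity. This proves a conjecture of Kerov. For positive scalar products it suffices to assume that the basis exists in all sufficiently large degrees.
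\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be the algebra of symmetric functions over $\bbC$, with its monomial, elementary and power sum bases $m_\lambda$, $e_\lambda$ and $p_\lambda$. Our notation is that of \cite{Mac}. A sequence $w=(w_1,w_2,\dots)$ of nonzero complex numbers defines a nondegenerate symmetric bilinear form
\begin{equation}
\langle p_\lambda,p_\mu\rangle_w=\delta_{\lambda\mu}\,z_\lambda w_\lambda,
\qquad w_\lambda=w_{\lambda_1}w_{\lambda_2}\cdots w_{\lambda_{\ell(\lambda)}}.
\end{equation}
We call $w$ {\it triangular in degree $n$} if there are pairwise orthogonal functions
\begin{equation}\label{P}
P_\lambda=m_\lambda+\sum_{\mu<\lambda}u_{\lambda\mu}m_\mu,\qquad |\lambda|=n,
\end{equation}
where $<$ is the dominance order. For $n\geq6$ this order is not total, and there are more orthogonality conditions than unknowns. A {\it rescaling} $w_r\mapsto c^rw_r$, $c\neq0$, does not affect triangularity.

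Macdonald's existence theorem \cite[VI (4.7)]{Mac} says that, for generic $q$ and $t$, the sequence
\begin{equation}\label{M}
w_r=\frac{1-q^r}{1-t^r}
\end{equation}
is triangular in every degree. When $q$ and $t$ tend to the same primitive $k$th root of unity, one obtains
\begin{equation}\label{U}
w_r=\begin{cases}\alpha,& k\mid r,\\ 1,& k\nmid r.\end{cases}
\end{equation}
Here $k=1$ gives the Jack functions, and $k\geq2$ gives the functions studied by Uglov \cite{U}.

Kerov \cite{K1,K2} considered arbitrary sequences $w$. He orthogonalized the monomial basis in the lexicographic order, used the name superorthogonality for property \eqref{P}, and conjectured that it occurs only for Macdonald's family and its degenerations. He obtained such a characterization from a different hypothesis, a Pieri rule, by reduction to a problem on orthogonal polynomials that goes back to Feldheim \cite{F} and Lanzewizky \cite{L} (see also \cite{AAA}). Kerov's functions were studied further in \cite{MM}, and Okounkov \cite{O} proved a characterization theorem for the interpolation Macdonald polynomials. To our knowledge the conjecture itself has remained open.

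We prove it in the following precise form, which includes the exact range of the parameters.

\begin{tA}(Kerov's conjecture)
A sequence $w$ is triangular in every degree if and only if, up to rescaling, one of the following holds:
\begin{enumerate}
\item[(a)] $w$ is given by \eqref{M}, where $q^it^j\neq1$ for all pairs of nonnegative integers $(i,j)\neq(0,0)$;
\item[(b)] $w$ is given by \eqref{U}, where $k\geq1$ and $\alpha$ is neither zero nor a negative rational number.
\end{enumerate}
\end{tA}

Any finite set of degrees can be left out of the hypothesis. To state this, put $w^{-1}=(w_1^{-1},w_2^{-1},\dots)$ and
$$
\gamma_n(w)=\sum_{|\lambda|=n}\frac{1}{z_\lambda w_\lambda}.
$$
We call $w$ {\it admissible} if $\gamma_n(w)$ and $\gamma_n(w^{-1})$ are nonzero for all $n$. Every positive sequence is admissible.

\begin{tB}(Large degrees)
An admissible sequence that is triangular in all sufficiently large degrees is triangular in every degree.
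\end{tB}

The proofs use the specializations of the Cauchy kernel to two and three variables. In two variables, triangularity gives a recurrence whose last coefficient is an unknown quadratic form. The problem of Feldheim and Lanzewizky is the case where this form is a multiple of $xy$, and Kerov's hypothesis leads to that case. Our main step is to exclude all other forms, and it requires the third variable. We then solve the recurrence directly, because we know it only in large degrees.

Section \ref{s2} shows that $w$ has the form \eqref{M} or \eqref{U}. Section \ref{s3} determines the allowed parameters and completes the proofs of Theorems A and B.

\section{The form of a triangular sequence}\label{s2}

This section is devoted to the following statement.

\begin{theorem}\label{form}
Let $w$ be admissible and triangular in all sufficiently large degrees. Up to rescaling, $w$ is given either by \eqref{M}, with neither $q$ nor $t$ a root of unity, or by \eqref{U}, with $\alpha\neq0$.
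\end{theorem}

We derive linear relations in Subsection \ref{s21}, reduce them to a three-term recurrence in Subsection \ref{s22}, and solve it in Subsection \ref{s23}. One extra family of solutions appears, and it is treated in Subsection \ref{s24}.

\subsection{Linear relations}\label{s21}

Write $\gamma_n=\gamma_n(w)$, with $\gamma_0=1$ and $\gamma_n=0$ for $n<0$. Define a formal power series $G$ and symmetric functions $g_n$ by
$$
G(z)=\exp\sum_{r\geq1}\frac{z^r}{rw_r}=\sum_{n\geq0}\gamma_nz^n,
\qquad \sum_{n\geq0}g_nz^n=\prod_iG(x_iz),
$$
and put $g_\lambda=g_{\lambda_1}g_{\lambda_2}\cdots$. The Cauchy kernel is
$$
\sum_\lambda\frac{p_\lambda(x)p_\lambda(y)}{z_\lambda w_\lambda}
=\prod_{i,j}G(x_iy_j)=\sum_\lambda g_\lambda(x)m_\lambda(y),
$$
so $(g_\lambda)$ and $(m_\lambda)$ are dual bases. Let $\Lambda_N^d$ be the space of homogeneous symmetric polynomials of degree $d$ in $N$ variables.

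\begin{proposition}\label{rank}
Let $w$ be triangular in degree $n$.
\begin{enumerate}
\item[(i)] We have $\gamma_n\neq0$, and $w^{-1}$ is triangular in degree $n$.
\item[(ii)] For $0\leq D<n$, the subspace $\sum_{d=0}^Dg_{n-d}\Lambda_N^d$ of $\Lambda^n_N$ has dimension
$$
\#\{\lambda:\ |\lambda|=n,\ \lambda_1\geq n-D,\ \ell(\lambda)\leq N\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
The form is nondegenerate, so $\langle P_\lambda,P_\lambda\rangle_w\neq0$. Let $Q_\lambda=P_\lambda/\langle P_\lambda,P_\lambda\rangle_w$. Passing to dual bases in \eqref{P} gives
\begin{equation}\label{gQ}
g_\mu=Q_\mu+\sum_{\lambda>\mu}u_{\lambda\mu}Q_\lambda .
\end{equation}
In particular $g_n=Q_{(n)}$, and $\gamma_n=\langle g_n,g_n\rangle_w\neq0$.

The automorphism $p_r\mapsto(-1)^{r-1}w_rp_r$ of $\Lambda$ carries the form of $w$ to the form of $w^{-1}$, and $g_\mu$ to $e_\mu$. By \eqref{gQ}, it sends $Q_\lambda$ to $e_\lambda$ plus a combination of the $e_\mu$ with $\mu>\lambda$. By \cite[I (1.11), (2.3)]{Mac}, this is $m_{\lambda'}$ plus a combination of the $m_\nu$ with $\nu<\lambda'$. This proves (i).

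The subspace in (ii) is the restriction to $N$ variables of the span of the $g_\mu$ with $|\mu|=n$ and $\mu_1\geq n-D$. By \eqref{gQ}, this span has the basis $\{P_\lambda:\lambda_1\geq n-D\}$. By \eqref{P}, the kernel of the restriction map has the basis $\{P_\lambda:\ell(\lambda)>N\}$. Part (ii) follows.
\end{proof}

Let $R_N^D(n)$ be the space of tuples $(c_0,\dots,c_D)$, $c_d\in\Lambda_N^d$, such that $\sum_d c_dg_{n-d}=0$ in $N$ variables. If $n\geq2D$, deleting the first part identifies the partitions in (ii) with the partitions of size at most $D$ that have at most $N-1$ parts. So triangularity in a degree $n\geq 2D$ implies
\begin{equation}\label{dim}
\dim R_N^D(n)=\#\{\nu:\ |\nu|\leq D,\ \ell(\nu)=N\}.
\end{equation}

For the rest of Section \ref{s2}, $w$ is admissible and triangular in all degrees $n\geq n_0$, where $n_0\geq6$. We record three consequences.

First, take $N=2$ and $n=2D$ in (ii). The dimension is $D+1$, so the subspace is all of $\Lambda_2^{2D}$ and contains $e_1^{2D}$ and $e_2^D$. Therefore
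\begin{equation}\label{nozero}
\text{if $(x,y)\neq(0,0)$, then $g_m(x,y)\neq0$ for infinitely many $m$.}
\end{equation}

Second, $\dim R_2^1(m)=0$ and $\dim R_2^2(m)=1$ for $m\geq n_0$. Thus in two variables $x,y$ there is a relation
\begin{equation}\label{two}
E_mg_m+A_me_1g_{m-1}+C_mg_{m-2}=0,
\end{equation}
unique up to a factor, with $E_m,A_m\in\bbC$ and $0\neq C_m\in\Lambda_2^2$. For $m>n_0$ the space $R_2^3(m)$ has dimension $2$, so it has the basis
\begin{equation}\label{basis}
(E_m,\ A_me_1,\ C_m,\ 0),\qquad(0,\ E_{m-1}e_1,\ A_{m-1}e_1^2,\ e_1C_{m-1}).
\end{equation}
For $i\geq 0$ put
$$
\xi_i=\gamma_{i-1}/\gamma_i,\qquad \eta_i=\gamma_{i-2}/\gamma_i .
$$
Then $\xi_0=\eta_0=0$, while $\xi_i\neq0$ and $\eta_i=\xi_i\xi_{i-1}$ for $i\geq1$. If $i+j=m$, the coefficients of $x^iy^j$ in $g_m$, $e_1g_{m-1}$, $e_2g_{m-2}$ and $p_2g_{m-2}$ are $\gamma_i\gamma_j$ times
\begin{equation}\label{coef}
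1,\qquad \xi_i+\xi_j,\qquad \xi_i\xi_j,\qquad \eta_i+\eta_j,
\end{equation}
respectively.

Third, $\dim R_3^2(n)=0$ and $\dim R_3^3(n)=1$ for $n\geq n_0$. So in three variables $x,y,z$ there is a relation $\sum_{d=0}^3c_dg_{n-d}=0$ with $c_3\neq0$. Expand
$$
c_3=c_3'+c_3''z+\cdots,\qquad c_2=c_2'+\cdots
$$
in powers of $z$. The polynomials $c_3',c_3'',c_2'$ depend on $n$. We have $g_l(x,y,z)=\sum_i\gamma_iz^ig_{l-i}(x,y)$. Hence the coefficient of $z^i$ in the relation, divided by $\gamma_i$, gives an element of $R_2^3(n-i)$ whose last two entries are $c_2'+\xi_ic_3''$ and $c_3'$. By \eqref{basis}, for $0\leq i<n-n_0$ there are numbers $\sigma,\tau$, depending on $n$ and $i$, such that
\begin{align}
c_3'&=\tau e_1C_{n-i-1},\label{top}\\
c_2'+\xi_ic_3''&=\sigma C_{n-i}+\tau A_{n-i-1}e_1^2.\label{next}
\end{align}
If $c_3'=0$, then $\tau=0$ and we may normalize $c_3=xyz$. In that case \eqref{next} reads
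\begin{equation}\label{next0}
c_2'+\xi_ie_2=\sigma C_{n-i}.
\end{equation}

\subsection{The three-term recurrence}\label{s22}

\begin{proposition}\label{e2}
For all large $m$, the form $C_m$ is a multiple of $e_2$.
\end{proposition}

\begin{remark}
This does not follow from \eqref{two} alone. If $G(z)=\cosh\sqrt z$, then $2(2m)!\,g_m=(\sqrt x+\sqrt y)^{2m}+(\sqrt x-\sqrt y)^{2m}$, and \eqref{two} holds with $C_m=(x-y)^2$.
\end{remark}

\begin{proof}
Call $m$ {\it bad} if $C_m\notin\bbC e_2$, and suppose that infinitely many $m$ are bad. We reach a contradiction in five steps.

\medskip
\noindent{\it Step 1. There are no constants $a,b$ with $\xi_{i+1}=a\xi_i+b$ for all $i\geq0$.}

Otherwise $b=\xi_1\neq0$, and with $\kappa=(a-1)/b$ we have
$$
\xi_{i+j}=a^j\xi_i+\xi_j=\xi_i+\xi_j+\kappa\xi_i\xi_j .
$$
By \eqref{coef}, this says $\xi_mg_m-e_1g_{m-1}-\kappa e_2g_{m-2}=0$. Since \eqref{two} is unique, no $m$ would be bad.

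\medskip
\noindent{\it Step 2. Let $(f_m)_{m>n_0}$ be a sequence of numbers. Suppose that for every large $n$ there are $a_n,b_n$ with $f_{n-i}=a_n\xi_i+b_n$ for $0\leq i<n-n_0$. Then $(f_m)$ is constant.}

If it is not, then $a_n\neq0$ for all large $n$. Comparing $n$ with $n+1$ gives $a_{n+1}\xi_{i+1}+b_{n+1}=a_n\xi_i+b_n$. So $\xi_{i+1}=a\xi_i+b$ for $0\leq i<n-n_0$. The equations with $i=0,1$ determine $a$ and $b$, which are therefore independent of $n$. This contradicts Step 1.

\medskip
\noindent{\it Step 3. All the forms $C_m$, $m\geq n_0$, are proportional.}

By \eqref{top}, this holds if $c_3'\neq0$ for infinitely many $n$. Suppose instead that $c_3'=0$ for all large $n$. With $c_2'=\beta_ne_2+\delta_np_2$, equation \eqref{next0} becomes
\begin{equation}\label{step3}
(\beta_n+\xi_i)e_2+\delta_np_2=\sigma C_{n-i},\qquad 0\leq i<n-n_0 .
\end{equation}
Let $n$ be large and bad, and choose a bad $m$ with $n_0<m<n$. If $\delta_n=0$, then $\beta_n+\xi_i=0$ for both $i=0$ and $i=n-m$. This is impossible, since $\xi_0=0\neq\xi_{n-m}$. So $\delta_n\neq0$, and \eqref{step3} shows that every index in $(n_0,n]$ is bad.

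It follows that all $m>n_0$ are bad and that $\delta_n\neq0$ for all large $n$. Normalize $C_m=p_2+f_me_2$. Then $f_{n-i}=(\beta_n+\xi_i)/\delta_n$. In particular $f_n\neq f_{n-1}$, which contradicts Step 2.

\medskip
Since bad indices exist, we can now normalize \eqref{two} so that
$$
C_m=C=p_2+\kappa e_2\qquad(m\geq n_0).
$$

\noindent{\it Step 4. The case $\kappa=2$ is impossible.}

Here $C=e_1^2$. The function $\varphi_m=g_m/e_1^m$ is a polynomial in $e_2/e_1^2$, and \eqref{two} gives $E_m\varphi_m+A_m\varphi_{m-1}+\varphi_{m-2}=0$. So the spaces $\operatorname{span}(\varphi_{m-1},\varphi_m)$, $m\geq n_0$, form an increasing chain. They have dimension at most $2$, so the chain stabilizes and the degrees of the $\varphi_m$ are bounded. Then $e_1$ divides $g_m$ for all large $m$. This contradicts \eqref{nozero} at the point $(1,-1)$.

\medskip
\noindent{\it Step 5. The case $\kappa\neq2$ is impossible.}

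Let $n\geq n_0+2$. If $c_3'=0$, then \eqref{next0} with $i=0,1$ gives $e_2\in\bbC C$, which is false. By \eqref{top} we may therefore normalize $c_3'=e_1C$, so that $\tau=1$ for all $i$. Apply to \eqref{next} the linear functional on $\Lambda_2^2$ that is $0$ on $C$ and $1$ on $e_1^2$. We get $A_{n-i-1}=a_n\xi_i+b_n$ for some $a_n,b_n$. By Step 2, $A_m=A$ is constant for $m\geq n_0$.

Put $h_i=A\xi_i+\eta_i$. By \eqref{coef}, relation \eqref{two} says that $E_{i+j}+h_i+h_j+\kappa\xi_i\xi_j=0$. Taking $j=0$ gives $E_m=-h_m$. Hence
\begin{equation}\label{cauchy}
h_{i+j}=h_i+h_j+\kappa\xi_i\xi_j\qquad(i,j\geq0,\ i+j\geq n_0).
\end{equation}

Suppose that $\kappa=0$. For $j\geq n_0$ we have $h_{j+1}-h_j=h_1$, so $h_i=h_{i+j}-h_j=ih_1$ for every $i\geq 0$. Multiplying by $\gamma_iz^i$ and summing, we obtain $(Az+z^2)G=h_1zG'$, that is,
$$
Az+z^2=h_1\sum_{r\geq1}z^r/w_r .
$$
The coefficient of $z^2$ gives $h_1\neq0$ and the coefficient of $z^3$ gives $h_1=0$, a contradiction.

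Suppose that $\kappa\neq0$, and let $j\geq n_0$. Expand $h_{(i+j)+1}$ and $h_{i+(j+1)}$ by \eqref{cauchy} and compare. The result is
$$
\xi_{i+j}=\xi_j+d_j\xi_i\quad(i\geq0),\qquad\text{where } d_j=(\xi_{j+1}-\xi_j)/\xi_1 .
$$
Thus $\xi_j+d_j\xi_{i+1}=\xi_{j+1}+d_{j+1}\xi_i$ for all $i\geq0$, and Step 1 forces $d_j=0$. So $\xi_j$ has a constant value $\xi$ for $j\geq n_0$, and $h_j$ is constant for $j>n_0$. Now \eqref{cauchy} with $j>n_0$ gives
$$
0=h_i+\kappa\xi\xi_i=\xi_i(A+\xi_{i-1}+\kappa\xi)\qquad(i\geq1).
$$
Taking $i=1$ and $i=2$ yields $\xi_0=\xi_1$, which is false.
\end{proof}

\subsection{Solutions of the recurrence}\label{s23}

Normalize $C_m=e_2$ for large $m$. By \eqref{two} and \eqref{coef}, there are $n_1\geq n_0$ and numbers $\rho_m,\Delta_m$ such that
\begin{equation}\label{inv}
(\xi_i-\rho_m)(\xi_{m-i}-\rho_m)=\Delta_m\qquad(m\geq n_1,\ 0\leq i\leq m).
\end{equation}
Note that the rescaling $w_r\mapsto c^rw_r$ multiplies every $\xi_i$ by $c$.

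\begin{proposition}\label{solve}
Either the conclusion of Theorem \ref{form} holds, or, after a rescaling, there are $d\geq0$ and $t_1,\dots,t_d\in\bbC\setminus\{0,1\}$ such that
\begin{equation}\label{R}
w_r^{-1}=1-t_1^r-\dots-t_d^r\qquad(r\geq1).
\end{equation}
\end{proposition}

\begin{proof}
Call $m\geq n_1$ {\it regular} if $\Delta_m\neq0$ and {\it singular} otherwise. We begin with three observations.

(1) If $m$ is regular, then $I_m(\xi)=\rho_m+\Delta_m/(\xi-\rho_m)$ is an involution of the Riemann sphere, and $I_m(\xi_i)=\xi_{m-i}$. Since $\xi_0$ differs from $\xi_1,\dots,\xi_m$, the number $\xi_m$ differs from $\xi_0,\dots,\xi_{m-1}$.

(2) If $m$ is singular, then for each $i$ one of $\xi_i,\xi_{m-i}$ equals $\rho_m$. Taking $i=1$ gives $\rho_m\neq0$, and then $i=0$ gives $\xi_m=\rho_m$. The set $S_m=\{1\leq i\leq m:\xi_i=\rho_m\}$ has at least $(m+1)/2$ elements, so it meets $m+1-S_m$. By \eqref{inv},
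$$
(\rho_m-\rho_{m+1})^2=\Delta_{m+1}.
$$
Thus $\rho_{m+1}=\rho_m$ if $m+1$ is singular, and $I_{m+1}$ fixes $\rho_m$ if $m+1$ is regular.

(3) If $m$ is singular and $m-1$ is regular, then $\rho_m=\xi_1$. Indeed, $S_m$ has more than two elements, so it contains some $i\leq m-2$. By (1), $\xi_{m-1}\neq\rho_m$, and therefore $\xi_1=\rho_m$.

\medskip
\noindent{\it Case I. There are infinitely many $m$ with both $m$ and $m+1$ regular.}

For such $m$, the M\"obius transformation $M=I_{m+1}I_m$ sends $\xi_i$ to $\xi_{i+1}$ for $0\leq i\leq m$. It is injective, so $\xi_i=\xi_j$ with $i<j$ would imply $\xi_0=\xi_{j-i}$. Hence all the $\xi_i$ are distinct. Since $M$ is determined by its values at $\xi_0,\xi_1,\xi_2$, it does not depend on $m$, and $\xi_i=M^i(0)$ for all $i$. The point $0$ is not fixed by $M$.

Suppose that $M$ has two fixed points $1/u$ and $1/v$, where $1/0=\infty$. In the coordinate $(1-v\xi)/(1-u\xi)$ it is multiplication by a number $q\neq0$, which is not a root of unity because the $\xi_i$ are distinct. So $1-v\xi_i=q^i(1-u\xi_i)$. Multiplying by $\gamma_iz^i$ and summing gives $(1-vz)G(z)=(1-uqz)G(qz)$. Taking logarithms, we get
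\begin{equation}\label{uv}
w_r^{-1}=\frac{v^r-(uq)^r}{1-q^r}.
\end{equation}
Label the fixed points so that $v\neq0$. Then \eqref{uv} is a rescaling of \eqref{M} with $t=uq/v$. Since $w_r^{-1}\neq0$, the number $t$ is not a root of unity.

Suppose that $M$ has a single fixed point $1/v$. In the coordinate $\xi/(1-v\xi)$ it is translation by some $\theta\neq0$, so $\xi_i=i\theta(1-v\xi_i)$. This gives $G=\theta\,((1-vz)G)'$, that is,
$$
w_r^{-1}=(v+\theta^{-1})v^{r-1}.
$$
Hence $v\neq0$, and $w$ is a rescaling of \eqref{U} with $k=1$.

\medskip
\noindent{\it Case II. All large $m$ are singular.}

By (2), $\xi_m=\rho_m$ is eventually constant. Rescale so that this constant is $1$. Then $\gamma_m$ is eventually a nonzero constant. So $(1-z)G(z)$ is a polynomial $\prod_{i=1}^d(1-t_iz)$ that does not vanish at $z=1$. This is \eqref{R}.

\medskip
\noindent{\it Case III. Infinitely many $m$ are regular, but no two consecutive large indices are.}

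By (2) and (3), $\rho_m=\xi_1$ for all large singular $m$. Rescale so that $\xi_1=1$, and put $Z=\{i\geq0:\xi_i\neq1\}$. By (1) and (2), a large index $m$ is regular if and only if $m\in Z$, and in that case $I_m(1)=1$.

Let $m\in Z$ be large and let $i\in Z$. Neither $\xi_m$ nor $\xi_i$ equals $1$, so $m+i$ is not singular, and $m+i\in Z$. If $i\leq m$, then also $m-i\in Z$, because $I_m$ fixes $1$. For $i\geq j$ in $Z$, these two rules show that
$$
i+j=(m+i+j)-m\qquad\text{and}\qquad i-j=(m+i)-(m+j)
$$
lie in $Z$. Hence $Z=\{0,k,2k,\dots\}$ for some $k\geq2$.

Put $\psi_i=1/(1-\xi_{ki})$. For large $m=kl$ we have $\Delta_m=(1-\rho_m)^2\neq0$, and \eqref{inv} gives
$$
\psi_i+\psi_{l-i}=\frac{1}{1-\rho_m}\qquad(0\leq i\leq l).
$$
Comparing $l$ with $l+1$ shows that $\psi_{i+1}-\psi_i$ is independent of $i$. So $\psi_i=1+i\theta$ and $\xi_{ki}=i\theta/(1+i\theta)$, where $\theta\neq0$ because $\xi_k\neq0$. All other $\xi_j$ equal $1$. Therefore
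$$
G(z)=\frac{1-z^k}{1-z}\sum_{i\geq0}z^{ki}\prod_{j=1}^i\frac{j+\theta^{-1}}{j}
=\frac{(1-z^k)^{-1/\theta}}{1-z}.
$$
This is \eqref{U} with $\alpha^{-1}=1+k/\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{form}}\label{s24}

By Proposition \ref{rank}(i), the sequence $w^{-1}$ satisfies the same hypotheses as $w$. The conclusion of Theorem \ref{form} is unchanged when $w$ is replaced by $w^{-1}$. By Proposition \ref{solve}, we may therefore assume that both sequences are rescalings of sequences of the form \eqref{R}. After rescaling $w$, we have
$$
\Bigl(1-\sum_{i=1}^dt_i^r\Bigr)\Bigl(c^r-\sum_{j=1}^{d'}s_j^r\Bigr)=1\qquad(r\geq1),
$$
where $c,t_i,s_j$ are nonzero, $t_i\neq1$ and $s_j\neq c$. Geometric progressions with distinct nonzero ratios are linearly independent. So there is an equality of multisets
$$
\{c\}\cup\{t_is_j\}_{i,j}=\{1\}\cup\{s_j\}_j\cup\{ct_i\}_i .
$$
Counting elements gives $dd'=d+d'$, so $d=d'=0$ or $d=d'=2$. In the first case $w_r=1$ for all $r$, and we are done.

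Let $d=d'=2$. The element $c$ is not any $s_j$ or $ct_i$, so $c=1$ and
$$
\{t_1s_1,\ t_2s_2,\ t_1s_2,\ t_2s_1\}=\{s_1,\ s_2,\ t_1,\ t_2\}.
$$
No element on the right equals $1$. Multiplying the elements on each side gives $t_1t_2s_1s_2=1$, so the left side is closed under inversion. Hence $t_1^{-1}$ occurs on the right. It is not an $s_j$, because $t_1s_j\neq1$. So $t_1^{-1}\in\{t_1,t_2\}$, and
$$
G(z)G(t_1z)=\frac{(1-t_1z)(1-t_2z)(1-t_1^2z)(1-t_1t_2z)}{(1-z)(1-t_1z)}
$$
is a polynomial. This contradicts \eqref{nozero} at the point $(1,t_1)$. \qed

\section{The range of the parameters}\label{s3}

We use Macdonald's existence theorem and norm formula \cite[VI (4.7), (6.19)]{Mac}. They state that if $q$ and $t$ are algebraically independent over $\mathbb{Q}$, then \eqref{M} is triangular in every degree and
$$
\langle P_\lambda,P_\lambda\rangle_w^{-1}=b_\lambda(q,t)
=\prod_{\square\in\lambda}\frac{1-q^{a}t^{l+1}}{1-q^{a+1}t^{l}},
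$$
where $a$ and $l$ are the arm and leg lengths of the box $\square$.

\begin{proposition}\label{limit}
Let $(q_s,t_s)_{s\geq1}$ be algebraically independent pairs such that $(1-q_s^r)/(1-t_s^r)\to w_r\in\bbC\setminus\{0\}$ for every $r$. Then $w$ is triangular in degree $n$ if and only if $b_\lambda(q_s,t_s)$ has a finite nonzero limit for every $\lambda$ of size $n$.
\end{proposition}

\begin{proof}
List the $m_\lambda$, $|\lambda|=n$, in increasing lexicographic order, and consider the leading principal minors of their Gram matrix. The minors for $(q_s,t_s)$ converge to those for $w$. For a triangular sequence the minors are nonzero, and their consecutive ratios are the numbers $\langle P_\lambda,P_\lambda\rangle$. This proves necessity.

Conversely, suppose that the limits are finite and nonzero. Then the minors for $w$ are nonzero. The function $P_\lambda$ for $(q_s,t_s)$ is determined by its orthogonality to the preceding $m_\mu$, so its coefficients converge by Cramer's rule. The limits are orthogonal for $w$ and have the form \eqref{P}.
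\end{proof}

To apply this to \eqref{M}, with $q$ and $t$ not roots of unity, we take $(q_s,t_s)\to(q,t)$. For \eqref{U} we take
$$
q_s=\zeta e^{\alpha_s\varepsilon_s},\qquad t_s=\zeta e^{\varepsilon_s},\qquad \alpha_s\to\alpha,\quad\varepsilon_s\to0,
$$
where $\zeta$ is a primitive $k$th root of unity. Both choices are possible, because algebraically independent pairs are dense in $\bbC^2$. In the second case the factor of a box tends to $1$ if $k\nmid a+l+1$. If $k\mid a+l+1$, it tends to
\begin{equation}\label{box}
\frac{\alpha a+l+1}{\alpha(a+1)+l},
\end{equation}
provided that the denominator is nonzero.

\begin{proof}[Proof of Theorems A and B]
Under condition (a) or (b) of Theorem A, the factor of every box has a finite nonzero limit. By Proposition \ref{limit}, $w$ is triangular in every degree.

A sequence that is triangular in every degree is admissible, by Proposition \ref{rank}(i). It remains to show that an admissible $w$, triangular in all large degrees, satisfies (a) or (b) after a rescaling. We may assume that $w$ is one of the sequences in Theorem \ref{form}.

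Consider the hook $\lambda=(i+1,1^{j-1})$, where $i,j\geq1$. For the sequence \eqref{M}, the $q$-binomial theorem gives $\gamma_i=\prod_{a=0}^{i-1}(1-q^at)/(1-q^{a+1})$. So the product of the factors of all boxes other than $(1,1)$ tends to $\gamma_i(w)/\gamma_{j-1}(w^{-1})$, which is finite. The factor of the box $(1,1)$ is
\begin{equation}\label{corner}
\frac{1-q_s^it_s^j}{1-q_s^{i+1}t_s^{j-1}}.
\end{equation}

Suppose that $w$ is given by \eqref{M} and that (a) fails. Neither $q$ nor $t$ is a root of unity, so $q^it^j=1$ for some $i,j\geq1$, and $q\neq t$. Then \eqref{corner} tends to $0/(1-q/t)=0$.

Suppose that $w$ is given by \eqref{U} and that (b) fails. Then $\alpha i+j=0$ for some $i,j\geq1$ with $k\mid i+j$. By \eqref{box}, the factor \eqref{corner} tends to $0/(\alpha-1)=0$.

In both cases $(i,j)$ can be replaced by any positive multiple. So $b_\lambda(q_s,t_s)\to0$ for hooks of arbitrarily large size, contrary to Proposition \ref{limit}.
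\end{proof}

For positive definite forms the list takes a simple shape.

\begin{corollary}
A positive sequence $w$ is triangular in all sufficiently large degrees if and only if, up to a rescaling with $c>0$, it is given by \eqref{M} with $-1<q,t<1$ or by \eqref{U} with $\alpha>0$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem A. For necessity, note that if $w$ is a rescaling of \eqref{U}, then $w_1,w_2,w_k>0$ imply $c,\alpha>0$. Otherwise, Section \ref{s2} shows that $w$ or $w^{-1}$ falls under Case I with two fixed points. The statement is symmetric, so assume that $w$ does.

The numbers $\xi_i$ are distinct and nonnegative, so $M$ has real coefficients. If its fixed points were not real, it would act on the real projective line as an irrational rotation, and some $\xi_i$ would be negative. Hence $u,v,q$ are real. Label the fixed points so that $|q|<1$. By \eqref{uv}, $w_2>0$ gives $|uq|<|v|$, and then $w_1>0$ gives $v>0$. So $c=1/v$ is positive and $t=uq/v$ lies in $(-1,1)$.
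\end{proof}

\end{document}
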